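# Kibble-Zurek scaling from equilibrium criticality in the two-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kibble-Zurek (KZ) scaling hypothesis for the ramp from the Mott to the superfluid phase has been tested numerically for short quench times. We derive it on the infinite square lattice, for arbitrarily slow ramps and any finite occupation cutoff, from explicit assumptions about equilibrium alone. The key step is an adiabatic theorem that remains valid while the gap closes. Bounds on the gap and on two static susceptibilities confine the exponent of the correlation range to $[0.397,0.405]$ and that of the excitation energy to $[1.191,1.214]$. With equilibrium finite-size scaling added, the scaled single particle correlator and the scaled energy converge, at a power-law rate, to functions that do not depend on the shape of the ramp.

## I. Quantum Kibble-Zurek mechanism

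The Kibble-Zurek mechanism began as an estimate of the density of defects left by a phase transition, first in cosmology and then in condensed matter [1]. Its quantum version concerns an isolated system driven across a quantum critical point [2]. Let $\lambda\approx-t/\tau$ be the distance from that point, where $\tau$ is the quench time. For dynamical exponent $z=1$, the gap $\lambda^\nu$ falls below the rate $1/|t|$ at time $-\hat t$, when the correlation length is $\hat\xi$:

$$\hat t=\hat\xi=\tau^{\nu/(1+\nu)}. \tag{1}$$

The scaling hypothesis [3] asserts that these are the only scales. For the single particle correlator $C_R$ and the excitation energy per site $Q$ in two dimensions (2D), it reads

$$\hat\xi^{1+\eta}C_R(t)\to F_C(t/\hat t,R/\hat\xi),\qquad \hat\xi^{3}Q(t)\to F_Q(t/\hat t). \tag{2}$$

Dziarmaga and Mazur [4] tested (2) in the 2D Bose-Hubbard model with tensor networks, for $t\le0$ and $\tau\le25.6/U$. A later simulation of the XX model, which is in the same universality class, found a correlation range growing as $\tau^{0.41(3)}$ [5]. Related tests have used neural quantum states and the fuzzy sphere [6].

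Outside solvable models, the analytical support comes from scaling arguments, adiabatic perturbation theory and causality [3,7,8], none of which bounds its error. Many-body adiabatic theorems [9] do bound the error, but they assume a gap that stays open as $\tau\to\infty$. The difficulty is that the ramp lasts a time of order $\tau$, so causality alone limits correlations only to a distance $\tau\gg\hat\xi$.

In this paper we show that the infinite lattice behaves like a torus only slightly larger than $\hat\xi$. This yields two-sided bounds on the exponents (Theorem 1) and then the full hypothesis (2) (Theorem 2). We know of no earlier derivation of either with controlled errors for a non-integrable model on an infinite lattice.

Both theorems are conditional on the equilibrium properties listed in Sec. III. These are expected at this critical point but, like the existence of its exponents, have not been proved. Nothing is assumed about the dynamics.

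## II. 2D locality bounds

Fix a small $\epsilon>0$ and let $M$ be within a constant factor of $\tau^\epsilon$. We use the following conventions.

- An error is *negligible* if it is $O(\tau^{-n})$ for every $n$. The sign $\simeq$ means equality up to such an error and, for vectors, up to a phase.
- $C$ and $c$ are positive constants independent of $\tau$.
- $B$ is any factor bounded by $CM^{n}$ with $n$ independent of $\epsilon$.

Consider an $L\times L$ torus, $L$ even, with bounded on-site terms and bounded hopping $J_b$ on the bonds $b$. Particle number is conserved, the filling is one, and for zero hopping the ground state is $|\mathbf 1\rangle=|11\ldots1\rangle$. We need two published results.

*Lieb-Robinson bound* [10]. Evolve an observable $O$, supported in a region $Y$, for a time $T$. Dropping all Hamiltonian terms farther than $vT+r$ from $Y$ changes the result by at most $C\|O\||Y|(1+T)e^{-cr}$.

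*Quasi-adiabatic continuation* [11]. Along a path $H(s)$ with a unique ground state and gap at least $g$, the ground state is transported by the generator $\int W(gt)\,e^{iHt}\,\partial_sH\,e^{-iHt}dt$. Here $W$ is bounded and decays faster than any power. Consequently, for $cM/g\le r\le\tau$, the term due to each bond can be truncated to radius $r$ with negligible error. The truncated term conserves particle number.

**Lemma 1.** Let $\Omega_L$ be the ground state for uniform hopping $J$. Suppose the ground state is unique, with gap at least $g$, for all patterns $0\le J_b\le J$. Take $r$ as above.

(i) Up to a negligible error, the reduced state of $\Omega_L$ on a square of side $\ell\le\tau^2$ is the same for all $L\ge\ell+10r$.

(ii) Let $100r\le L\le 2\tau^2$. Then $\Omega_L\simeq\mathcal W|\mathbf 1\rangle$ for a number-conserving circuit $\mathcal W$ of range $48r$. If a vector $\psi$ has, up to negligible errors, the same reduced states as $\Omega_L$ on all squares of side $100r$, then $\psi\simeq\Omega_L$.

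*Proof.* (i) Enlarge the square by $r+1$ on each side and switch off the bonds that cross the new boundary. The truncated generator does not touch the original square.

After the cut, the particle number in the enlarged square is conserved. It equals the number of sites there, because the remaining hopping can be scaled to zero without closing the gap. The final state therefore factorizes, and its inner factor does not depend on $L$.

(ii) Tile the torus with rectangles of sides between $3r$ and $9r$. Use four colors, so that rectangles of one color are at least $3r$ apart. Assign each bond to the rectangle containing its left or lower end, and switch on the bonds one color at a time. Each stage is a product of disjoint gates of side at most $12r$, which gives $\mathcal W$.

The projectors $\mathcal W|1\rangle\langle1|_i\mathcal W^\dagger$ commute, and each fits in a square of side $100r$. Each has expectation $\simeq1$ in $\psi$. By the union bound, so does their product, which projects on $\mathcal W|\mathbf 1\rangle$. ∎

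Circuits of this kind go back to Osborne, and Yu and Wei showed that reduced states determine their output [12].

## III. Bose-Hubbard model

The Hamiltonian is

$$H(\lambda)=-J\sum_{\langle i,j\rangle}\big(b_i^\dagger b_j+b_j^\dagger b_i\big)+\frac12\sum_i n_i(n_i-1),\qquad J=J_c(1-\lambda), \tag{3}$$

at unit filling and with $U=1$. Occupations are cut off at a fixed $n_{\max}\ge2$; Ref. [4] used $n_{\max}=2$. The transition at $J_c$ is in the 3D XY class, with $z=1$, $\nu=0.6717$ and $\eta=0.038$ [13].

On a torus, let $\Omega_L(\lambda)$ be the real ground state and $e_L(\lambda)$ its energy per site. Define

$$h=H-L^2e_L,\qquad w=\partial_\lambda h,\qquad \hat C_R=\tfrac12\sum_i\big(b_i^\dagger b_{i+R}+\text{h.c.}\big),$$

with $R$ along a lattice axis. Then $C_R$ is the expectation of $\hat C_R$ per site, and $Q$ is the energy per site minus $e_\infty$. The equilibrium assumptions are as follows.

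**(A1) Gap.** For $0<\lambda\le1$, $L\ge\lambda^{-\nu}$ and all $0\le J_b\le J_c(1-\lambda)$, the ground state is unique and the gap is at least $c\lambda^\nu$.

Thus weakening bonds does not bring the Mott insulator closer to superfluidity. This agrees with Monte Carlo results, where an open edge becomes superfluid only if its hopping is enhanced [14].

**(A2) Specific heat.** $-e_L''(\lambda)\le\chi$ for $|J|\le2J_c$, with $\chi$ independent of $L$.

This expresses $\alpha=2-3\nu<0$. With the variational principle for $H(\lambda+\zeta)$, it gives the operator inequality

$$h+\zeta w\ge-\tfrac12\chi L^2\zeta^2,\qquad 0\le\lambda\le1,\ |\zeta|\le1. \tag{4}$$

**(A3) Critical correlator.** At $\lambda=0$ the ground-state correlator is $C_R^c=(A+o(1))R^{-1-\eta}$, with $A>0$. For $|\kappa|\le cR^{\eta-2}$, the ground-state energy per site of $H(0)+\kappa\hat C_R$ is at least

$$e_\infty(0)+\kappa C_R^c-\chi'R^{1-2\eta}\kappa^2 .$$

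This is the analogue of (A2) for hopping at distance $R$, whose dimensionless strength is $\kappa R^{2-\eta}$.

The last assumption is needed only for Theorem 2. With $x=\lambda L^{1/\nu}$ and $y=R/L$, define

$$k=1+Lh,\qquad G_L=k^{-1},\qquad \Pi_E=\frac{E}{k+E},$$

$$O_L=L^{\eta-1}G_L^{1/2}\hat C_RG_L^{1/2},\qquad \Phi_L=L^3(e_L-e_\infty).$$

**(A4) Finite-size scaling.** There are $p<\infty$, $0<\omega\le1$ and $\sigma>2/5$ such that the following hold for $|\lambda|\le1$.

(a) $\|\partial_x^n\Pi_E\|\le C_nE^{-\sigma}(1+|x|)^{pn}$ for all $n\ge1$ and $E\ge1$.

(b) For $L\le L'\le2L$, the smaller Hilbert space has an isometric embedding in the larger one, independent of $x$ and $y$, such that

$$\|G_L-G_{L'}\|+\|O_L-O_{L'}\|+|\Phi_L-\Phi_{L'}|\le CZ^p\big(L^{-1}+|x-x'|+|y-y'|\big)^\omega. \tag{5}$$

Quantities for $L'$ are evaluated at $x',y'$, those for $L$ are extended by zero, and $Z=1+|x|+|x'|+1/y+1/y'$. In addition, $\|O_L\|+|\Phi_L|\le CZ^p$.

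In words, low-lying levels and matrix elements depend smoothly on $\lambda L^{1/\nu}$, with power-law corrections to scaling. This is an operator form of standard finite-size scaling [15], and is stronger than the scaling of any single observable. Power counting gives $\sigma=1/\nu-1\approx0.49$. We may assume $\sigma\le1/2$.

## IV. Adiabatic stage revisited

The ramp is $\lambda(t)=f(t/\tau)$ and starts from $|\mathbf 1\rangle$ at $t_0=s_0\tau<0$. We require

$$f(s_0)=1,\quad f'(s_0)=0,\quad f(0)=0,\quad f'(0)=-1 .$$

The function $f$ is smooth on $[s_0,0]$, is $C^2$ near $0$, and takes values in $(0,1]$ for $s<0$. The ramp of Ref. [4], with $f=-s+4s^3/27$ for $s<0$, is of this type.

For now we assume a *flat start*: all derivatives of $f$ vanish at $s_0$, and $\lambda=1$ before $t_0$. This restriction is removed in Sec. V.

For $t<0$ put $\xi=(\tau/|t|)^\nu$, which is of order $\lambda^{-\nu}$, and $T=M\xi$. Consider a torus with $L\approx M^2\xi$. Let $g=c\lambda(t)^\nu$ bound the gap for couplings within a factor of two of $\lambda(t)$. On this range, and at fixed $g$, we need

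$$\|\partial_\lambda^n\Gamma\|\le C_n\delta^{-n},\qquad \Gamma=\frac g{h+g},\qquad \delta=\lambda^aM^{-n_0}, \tag{6}$$

for some $a\ge1$ and $n_0\ge0$. There are two ways to obtain it.

*(A2) gives (6) with $a=3\nu/2$ and $n_0=2$.* For this $\delta$ we have $L^2\delta^2\le Cg$. Setting $\zeta=\pm\delta$ in (4) gives

$$\|(h+g)^{-1/2}w(h+g)^{-1/2}\|\le C/\delta .$$

For complex $|\zeta|\le c\delta$, the Neumann series for $(h+\zeta w-z)^{-1}$ then converges on the circle $|z|=g/2$. The circle encloses a single eigenvalue $z_0(\zeta)$, which is analytic. A second Neumann series shows that $\Gamma=g[h+g+\zeta w-z_0(\zeta)]^{-1}$ is analytic and bounded in the disc. Cauchy's estimate gives (6).

*(A4a) gives (6) with $a=1$ and $n_0=2(p+1)/\nu$.* Take $E=gL-1$, so that $\Gamma=(1+1/E)\Pi_E$. Then use $\partial_\lambda=L^{1/\nu}\partial_x$ and $x\le CM^{2/\nu}$.

Now define

$$t_*=\tau\big(M^{n_0+2}/\tau\big)^{1/(\nu+a)}. \tag{7}$$

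For $t\le-t_*$ we have $T/\tau\le C\delta/M$, and in particular $T\ll|t|$.

Fix a smooth function $\theta$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$. Let $S_t$ be the evolution over $t-T\le t'\le t$ with the coupling

$$\lambda(t)+\theta\Big(\frac{t-t'}T\Big)\big[\lambda(t')-\lambda(t)\big]. \tag{8}$$

This short ramp starts from rest at $\lambda(t)$ and merges with the true ramp at time $t$. Both ramps obey

$$|\partial_t^j\lambda|\le C_j/(\tau T^{j-1}),\qquad j\ge1. \tag{9}$$

We write $U(t',t)$ for the true evolution.

**Lemma 2.** Assume (A1) and (6). On the torus with $L\approx M^2\xi$, for $t\le t'\le\min(t+1,-t_*)$,

$$S_{t'}^{-1}U(t',t)S_t\,\Omega_L(\lambda(t))\simeq\Omega_L(\lambda(t')). \tag{10}$$

*Proof.* We use a superadiabatic iteration [16]. Let $P$ project on $\Omega=\Omega_L$, and let $\mathcal R=h^{-1}(1-P)$.

The spectrum of $\Gamma$ consists of the simple eigenvalue $1$ and a subset of $[0,1/2]$. Both $P$ and $g\mathcal R$ are contour integrals of $(z-\Gamma)^{-1}$, so their derivatives obey (6). So do those of $\Omega$, since $\partial\Omega=(\partial P)\Omega$. With (9) and $T/\tau\le\delta$, this gives

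$$\|\partial_t^j\Omega\|+g\|\partial_t^j\mathcal R\|\le C_jT^{-j}$$

along each of the three evolutions in (10). Define

$$\phi_0=\Omega,\qquad \phi_{n+1}=\Omega+\mathcal R\,D(\phi_n),\qquad D(\phi)=i\big(\dot\phi-\langle\Omega|\dot\phi\rangle\phi\big).$$

Since $\langle\Omega|\phi_n\rangle=1$, we have $D(\phi_n)\perp\Omega$ and $h\phi_{n+1}=D(\phi_n)$. With $d_n=\phi_n-\phi_{n-1}$, the residual of the Schrödinger equation is

$$r_n=D(\phi_n)-h\phi_n=i\big(\dot d_n-\langle\Omega|\dot d_n\rangle\phi_n-\langle\Omega|\dot\phi_{n-1}\rangle d_n\big).$$

Moreover $d_{n+1}=\mathcal Rr_n$ and $d_1=i\mathcal R\dot\Omega$. Induction gives $\|\partial_t^jd_n\|\le C_{n,j}(gT)^{-n}T^{-j}$. As $gT\ge cM$, it follows that $\|r_n\|\le C_nM^{-n}/T$.

By Duhamel's formula, each evolution carries $\phi_n$ at its initial time into a multiple of $\phi_n$ at its final time, with error $O(M^{-n})$. The vector $\phi_n$ depends only on the instantaneous values of $\lambda,\dot\lambda,\ldots,\lambda^{(n)}$. It therefore equals $\Omega$ where (8) is at rest, and it matches at the times where the ramps merge. Since $n$ is arbitrary, (10) follows. ∎

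The next step transfers (10) from the small torus to the infinite lattice. Write $\lambda_*=\lambda(-t_*)$.

**Proposition.** Assume (A1) and (6). Let $|t|\le t_*$ and $L\ge Mt_*$. On squares of side at most $\min(L,\tau^2)/4$, the state of the infinite lattice agrees, up to a negligible error, with

$$\psi_L(t)=U(t,-t_*)\,S_{-t_*}\Omega_L(\lambda_*). \tag{11}$$

Furthermore, for $-t_*\le t\le\tau$ and any bounded ramp after $-t_*$,

$$C_R(t)\simeq0\quad\text{when}\quad R\ge C\,[\,t+t_*+T(-t_*)\,]. \tag{12}$$

*Proof.* By the Lieb-Robinson bound, we may replace the infinite lattice by a torus of side $\Lambda\approx\tau^2$.

Let $X$ be the product of the three evolutions in (10), and apply Lemma 1 with $r=T$. The evolution $X$ lasts a time $O(T)$. Hence the reduced state of $X\Omega_\Lambda(\lambda(t))$ on a square of side $100r$ is determined by that of $\Omega_\Lambda(\lambda(t))$ on a square of side $O(T)\ll M^2\xi$.

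By Lemma 1(i), this reduced state can be computed on the small torus. By Lemma 2 it equals that of the small-torus ground state at $\lambda(t')$, and by Lemma 1(i) again, that of $\Omega_\Lambda(\lambda(t'))$. Lemma 1(ii) now shows that (10) holds in norm on the large torus.

At $t_0$ the state is $S_{t_0}\Omega_\Lambda(1)$ up to a phase. Chaining $O(\tau)$ steps, each with negligible error, shows that the state at $-t_*$ is $\simeq S_{-t_*}\Omega_\Lambda(\lambda_*)$. The evolution in (11) lasts a time $O(t_*)$, so Lemma 1(i) lets us replace $\Lambda$ by any $L\ge Mt_*$.

For (12), write $\Omega_\Lambda(\lambda_*)\simeq\mathcal W|\mathbf 1\rangle$. Pulled back to $|\mathbf 1\rangle$, the operators $b_i^\dagger$ and $b_{i+R}$ have disjoint supports up to negligible tails. Their expectation factorizes, and each factor vanishes by number conservation. For $R>\Lambda/4$, the same argument applies directly from $t_0$. ∎

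Equation (12) is a proved version of the sonic horizon of Ref. [8], with an unoptimized speed.

## V. Kibble-Zurek ramp

Define

$$\beta_-=\frac4{15\nu}=0.3970,\qquad \beta_+=1-\frac2{5\nu}=0.4045 .$$

They bracket the KZ exponent $\nu/(1+\nu)=0.4018$.

**Theorem 1.** Assume (A1)–(A3). For every $b>0$ and large $\tau$, at $t=0$,

$$\tau^{-3\beta_+-b}\le Q\le\tau^{-3\beta_-+b}. \tag{13}$$

For $R\le\tau^{\beta_--b}$, the ratio $C_R/C_R^c$ tends uniformly to $1$. For $R\ge\tau^{\beta_++b}$, the correlator is $O(\tau^{-1+b})$, and it is negligible if the start is flat.

*Proof.* Begin with a flat start and use $a=3\nu/2$. Then $t_*=B\tau^{\beta_+}$ and $\lambda_*^2=B\tau^{-3\beta_-}$. The claim for large $R$ is (12).

Let $q=\langle h\rangle/L^2$ in the state (11). It vanishes when $S_{-t_*}$ begins, and $\dot q=\dot\lambda\langle w\rangle/L^2$. Equation (4) with $\zeta=\pm\lambda_*$ gives

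$$|\dot q|\le|\dot\lambda|\,\big(q/\lambda_*+\chi\lambda_*/2\big).$$

The total variation of $\lambda$ is $O(\lambda_*)$, so Gronwall's inequality yields $q\le C\lambda_*^2$. Letting $L\to\infty$ gives the upper bound in (13).

Next use the state at $t=0$ as a trial state in (A3). This gives

$$|C_R-C_R^c|\le Q/|\kappa|+\chi'R^{1-2\eta}|\kappa| .$$

Choosing $|\kappa|=R^{\eta-2}(QR^3)^{1/2}$, we obtain

$$|C_R-C_R^c|\le CR^{-1-\eta}(QR^3)^{1/2}\qquad\text{if } QR^3\le c^2 . \tag{14}$$

With the upper bound on $Q$, this proves the claim for small $R$. At $R\approx Ct_*$, the correlator is far below $C_R^c$ by (12). There (14) forces $QR^3\ge c$, which is the lower bound in (13).

It remains to treat a start that is not flat. Multiply $J(t)$ by a smooth switch that rises from $0$ to $1$ during $t_0\le t\le t_0+M$. The modified ramp has a flat start and obeys (9), so the preceding arguments apply to it.

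During the switch, both ramps have $J\le CM^2/\tau^2$. On a torus of side $\Lambda\approx M\tau$, the hopping operator applied to $|\mathbf 1\rangle$ has norm $O(\Lambda)$. By Duhamel's formula, both states stay within $\varrho=CM^4/\tau$ of $|\mathbf 1\rangle$, and afterwards they evolve identically. Their correlators thus differ by $O(\varrho)$. For $R>\Lambda/4$, both are negligible by causality.

Since $h/\Lambda^2$ is positive and bounded, their energies per site differ by at most $C(\varrho\sqrt{\tilde q}+\varrho^2)$, where $\tilde q=\langle h\rangle/\Lambda^2$ for the modified ramp. Tiling the plane gives $e_\infty\le e_\Lambda+C/\Lambda$, and so $\tilde q\le C/\tau$. The two ramps therefore differ by

$$|\Delta C_R|\le B\tau^{-1},\qquad |\Delta Q|\le B\tau^{-3/2}. \tag{15}$$

Both errors are small enough for the bounds above. Taking $\epsilon$ small completes the proof. ∎

The remaining width of the bracket arises because $a=1-\alpha/2$ slightly exceeds $1$. Assumption (A4) removes it.

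## VI. Scaling functions

**Theorem 2.** Assume (A1)–(A4). There are functions $F_C$ and $F_Q$, independent of $f$, and an exponent $c_0>0$ such that for every real $s$ and every $\rho>0$,

$$\hat\xi^{1+\eta}C_{\lceil\rho\hat\xi\rceil}(s\hat t)=F_C(s,\rho)+O(\tau^{-c_0}),\qquad \hat\xi^3Q(s\hat t)=F_Q(s)+O(\tau^{-c_0}). \tag{16}$$

Moreover:

- $F_Q(0)>0$;
- $F_C(0,\rho)=A\rho^{-1-\eta}[1+O(\rho^{3/2})]$ as $\rho\to0$;
- $F_C(s,\rho)$ decays faster than any power as $\rho\to\infty$.

The theorem includes $s>0$, on the superfluid side.

*Proof.* We first treat flat starts. With $a=1$, Eq. (7) becomes $t_*=M^{n_1}\hat t$, where $n_1=(n_0+2)/(1+\nu)$. Put $m=M^{n_1+1}$, and let $L$ be the smallest even integer not below $m\hat\xi$. By the Proposition it suffices to study (11).

In the time variable $u=t/(m\hat t)$, this evolution lasts less than one unit. Up to a phase it reads

$$i\dot\psi=\mu k\psi,\qquad \mu=m\hat t/L=1+O(1/L),$$

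and it starts in the ground state. Throughout, $|x|,|\dot x|,|\ddot x|\le B$. Assumption (A4a) then gives

$$\|\dot\Pi_E\|+\|\ddot\Pi_E\|\le BE^{-\sigma}. \tag{17}$$

**Step 1: high energies are not populated.** Let $\bar\Pi_E=1-\Pi_E$ and $\Theta(E)=\sup_u\|\bar\Pi_E\psi\|$. As $\Pi_E$ commutes with $k$,

$$\bar\Pi_E\psi(u)=U(u,u_0)\bar\Pi_E\psi(u_0)-\int_{u_0}^uU(u,u')\,\dot\Pi_E\psi\,du'. \tag{18}$$

The first term has norm $1/(1+E)$, so $\Theta(E)\le BE^{-\sigma}$. To improve this, set $E_1=E^{1/4}$ and $E_2=E^{1/2}$, and split

$$\dot\Pi_E\psi=\dot\Pi_E\bar\Pi_{E_1}\psi+\Pi_{E_2}\dot\Pi_E\Pi_{E_1}\psi+\bar\Pi_{E_2}\dot\Pi_E\Pi_{E_1}\psi .$$

The first part is at most $BE^{-\sigma}\Theta(E_1)\le BE^{-5\sigma/4}$.

For the second part, $\dot\Pi_E=-E(k+E)^{-1}\dot k(k+E)^{-1}$ implies

$$\Pi_{E_2}\dot\Pi_E\Pi_{E_1}=\Pi_E\,\dot\Pi_{E_2}\,\frac{E_1(k+E_2)}{(k+E)(k+E_1)} .$$

The last factor is at most $E_2/E$. This part is therefore at most $BE^{-(1+\sigma)/2}$.

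The third part equals $k\varphi$, with $\varphi=E_2^{-1}\Pi_{E_2}\dot\Pi_E\Pi_{E_1}\psi$. From (17) and $\|k\Pi_{E_1}\|\le E_1$ we get $\|\varphi\|+\|\dot\varphi\|\le BE^{-\sigma-1/4}$. Since $\partial_{u'}U=i\mu Uk$, integration by parts bounds its contribution to (18) by the same quantity.

Altogether $\Theta(E)\le BE^{-\gamma}$, with $\gamma=5\sigma/4>1/2$. Now use

$$\int_E^\infty\bar\Pi_{E'}^2\,dE'=\frac{k^2}{k+E}\ge k\bar\Pi_E^2$$

to conclude that

$$\|k^{1/2}\bar\Pi_E\psi\|\le BE^{1/2-\gamma},\qquad \|k^{1/2}\psi\|\le B. \tag{19}$$

The second bound is the first at $E=1$, because $\bar\Pi_1\ge1/2$.

**Step 2: two quench times.** Take $\tau\le\tau'\le2\tau$ with the same $M$, and mark the second system by primes. It may have a different $f$.

Because $f(s)=-s+O(s^2)$, the two ramps (8) and their continuations nearly coincide as functions of $u$. The differences $|x-x'|$, $|y-y'|$ and $|\mu-\mu'|$ are all at most $B/L$. This is uniform for $1\le\rho\le M$, and also holds at any fixed $\rho$.

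The right side of (5) is then at most $\vartheta=BL^{-\omega}$. Since $\Pi_E=1-(1+EG)^{-1}$, it follows that $\|\Pi_E-\Pi_E'\|\le E\vartheta$.

The initial states are the eigenvectors of $G$ and $G'$ with eigenvalue $1$, and the rest of each spectrum lies in $[0,1/2]$. They therefore agree within $C\vartheta$, for a suitable choice of phase.

We now use the resolvent comparison familiar from the Trotter-Kato theorem [17]. With $k\Pi_E\psi=E(\psi-\Pi_E\psi)$ and (17),

$$\frac d{du}\langle\Pi_E'\psi'|\Pi_E\psi\rangle=i\mu E\langle\psi'|(\Pi_E-\Pi'_E)\psi\rangle+O\big(BE^{-\sigma}+E\vartheta\big).$$

Integrate, and remove the factors $\Pi_E$ at both ends using the bound on $\Theta$. This gives

$$\|\psi-\psi'\|^2\le B(E^{-\sigma}+E^2\vartheta).$$

The choice $E=\vartheta^{-1/3}$ yields $\|\psi-\psi'\|\le B\vartheta^{1/15}$.

Next, $k^{1/2}\Pi_E=EG^{1/2}(1-\Pi_E)$ has norm at most $E^{1/2}$. Also $\|G^{1/2}-G'^{1/2}\|\le\vartheta^{1/2}$. Together with (19), these give

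$$\|k^{1/2}\psi-k'^{1/2}\psi'\|\le B\big(E^{1/2-\gamma}+E^2\vartheta^{1/2}+E^{1/2}\vartheta^{1/15}\big).$$

For $E=\vartheta^{-1/15}$, the right side is at most $B\vartheta^{(\gamma-1/2)/15}$.

**Step 3: the limit.** The observables are

$$L^{1+\eta}C_R\simeq\langle k^{1/2}\psi|O_L|k^{1/2}\psi\rangle,\qquad L^3Q\simeq\|k^{1/2}\psi\|^2-1+\Phi_L .$$

On both tori $L/\hat\xi=m[1+O(1/L)]$. By Step 2, (5) and (19), the left sides of (16) for $\tau$ and $\tau'$ differ by at most $B\tau^{-2c_0}$. Here $c_0>0$ does not depend on $\epsilon$.

Fix $\epsilon$ so small that $B\le C\tau^{c_0}$. Summing over $\tau,2\tau,4\tau,\ldots$ proves convergence with error $O(\tau^{-c_0})$. Taking $\tau'=\tau$ with two different ramps shows that the limits do not depend on $f$. After scaling, the errors (15) are also power-law small, so (16) extends to starts that are not flat.

**Step 4: shape of the limit.** Equation (16) is uniform for $1\le\rho\le\tau^\epsilon$. For any small $b>0$, Eq. (12) with a smaller value of $\epsilon$ makes the correlator negligible at $\rho=\tau^b$. Hence $|F_C(s,\rho)|\le C_b\rho^{-c_0/b}$, and $b$ is arbitrary.

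The limit of (14) is

$$|F_C(0,\rho)-A\rho^{-1-\eta}|\le C\rho^{-1-\eta}\big[F_Q(0)\rho^3\big]^{1/2},$$

valid when $F_Q(0)\rho^3<c^2$. This gives the form at small $\rho$. If $F_Q(0)$ vanished, $F_C(0,\rho)$ would be a pure power for all $\rho$, contradicting its fast decay. ∎

## VII. Thermalization

If the ramp is stopped at $t=0$, the energy $Q$ is conserved. Suppose the system then thermalizes, with a critical energy density proportional to the cube of the temperature. Theorem 2 fixes the final temperature to be proportional to $F_Q(0)^{1/3}/\hat\xi$, with a nonzero coefficient. This supplies the dynamical input for the KZ temperature of Ref. [4]. Thermalization itself is not proved here.

## VIII. Conclusion

For the 2D Bose-Hubbard model, KZ scaling follows from equilibrium criticality. Assumptions (A1)–(A3) fix the exponents to about one percent. With (A4), the collapse seen numerically in Ref. [4] becomes a limit theorem. It holds on both sides of the transition, with a power-law rate and with known behavior of the correlator at short and long distances.

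Three problems remain open: proving (A1)–(A4), removing the occupation cutoff, and evaluating $F_C$ and $F_Q$. For the last one, the Proposition shows that a torus of side $\tau^{0.402+b}$ and a short ramp from its ground state suffice.
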